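\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,parskip}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\id}{\mathrm{Id}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lma}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\title[Non-uniruled Lagrangians with prescribed fundamental group]{Non-uniruled Lagrangian submanifolds with prescribed fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a closed orientable manifold of dimension $n\ge 4$ having $S^2\times S^{n-2}$ as a connected summand. We show that $L$ has a Lagrangian embedding in $\CC^n$ if and only if it has a totally real embedding and $b_1(L)>0$. The embedding can be taken to have infinite relative Gromov width, and is then non-uniruled. Consequently, for each $n\ge5$, the fundamental groups of closed Lagrangian submanifolds of $\CC^n$ of infinite width are exactly the finitely presented groups with positive first Betti number. In the orientable case, for even $n\ge 6$, we also determine all Maslov and action classes that occur. The submanifolds are smoothings of singular exact Lagrangians built from exact Lagrangian caps.
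\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
We equip $\CC^n$ with the Liouville form $\lambda_0=\frac12\sum(x_i\,dy_i-y_i\,dx_i)$. Throughout, $L$ is a closed connected $n$-manifold. A Lagrangian embedding of $L$ in $\CC^n$ has an \emph{action class} $\sigma=[\lambda_0|_L]\in H^1(L;\RR)$ and a \emph{Maslov class} $\mu\in H^1(L;\ZZ)$, the latter being a lift of $w_1(L)$. There are two classical necessary conditions for such an embedding to exist. First, $L$ must have a totally real embedding in $\CC^n$. Second, $b_1(L)>0$, since $\sigma\ne0$ by Gromov's theorem \cite{Gr1}.

\begin{dfn}[Barraud and Cornea \cite{BC1}]
The \emph{relative Gromov width} of $L\subset\CC^n$ is the supremum of $\pi r^2$ over the symplectic embeddings $B^{2n}(r)\to\CC^n$ under which the preimage of $L$ is the real part of the ball. One calls $L$ \emph{uniruled} if, for generic compatible almost complex structures, each of its points lies on the boundary of a non-constant pseudo-holomorphic disc of uniformly bounded area.
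\end{dfn}

A uniruled Lagrangian submanifold has finite width \cite[Corollary 3.10]{BC2}, and displaceable ones were conjectured to be uniruled in \cite{BC1}. Dimitroglou Rizell \cite{DR1} disproved this. He showed that the Lagrangian submanifolds constructed from exact caps by Ekholm, Eliashberg, Murphy and Smith \cite{EEMS} have infinite width, as do their products with spheres. Further non-orientable examples come from the caps of Lin \cite{Lin} and Yoshiyasu \cite{Yos}. All earlier orientable examples known to us are manifolds with a connected summand $S^1\times S^{2j}$, or products with such a factor. Their fundamental groups therefore have the form $(G_0*\ZZ)\times G_1$.

In the other direction, the width of $L\subset\CC^n$ is finite if $L$ is monotone with minimal Maslov number at least two (Biran and Cornea \cite{BiC}), or if $L$ is orientable and non-positively curved (Borman and McLean \cite{BM}). Faisal and Y.~Li \cite{FL} bound the width of aspherical Lagrangian submanifolds. For spin $L$, S.~Li \cite[Theorem 1.6 and Remark 1.7]{Li2} proves a version of uniruledness when the based loop space has no homology in odd degrees. A spin $L$ has $\mu\neq0$ if $H^2(L;\QQ)=0$, by Fukaya, Oh, Ohta and Ono \cite[Theorem K]{FOOO}, and also if $\pi_2(L)=0$, by \cite{Li1}.

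\subsection{Results}

\subsubsection{Embeddings of infinite width}
Our main result is that a simply connected summand suffices to produce embeddings of infinite width.

\begin{thm}\label{thm:main}
Let $2\le k\le n-2$ and suppose that $L=M\#(S^k\times S^{n-k})$ has a totally real embedding in $\CC^n$. Let $\mu\in H^1(L;\ZZ)$ be a lift of $w_1(L)$ and let $\sigma\in H^1(L;\RR)$. Assume that some $\gamma\in H_1(L;\ZZ)$ satisfies
\[\mu(\gamma)=2-k,\qquad \sigma(\gamma)>0.\]
Then $L$ has a Lagrangian embedding in $\CC^n$ with Maslov class $\mu$, action class $\sigma$ and infinite relative Gromov width. In particular, it is not uniruled.
\end{thm}

For such manifolds the two classical conditions are thus sufficient.

\begin{cor}\label{cor:iff}
Let $L$ be orientable and have a connected summand $S^k\times S^{n-k}$, where $k$ is even and $2\le k\le n-2$. The following are equivalent.
\begin{enumerate}[(i)]
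\item $L$ has a Lagrangian embedding in $\CC^n$ of infinite width.
\item $L$ has a Lagrangian embedding in $\CC^n$.
\item $L$ has a totally real embedding in $\CC^n$ and $b_1(L)>0$.
\end{enumerate}
\end{cor}
\begin{proof}
Only (iii)$\Rightarrow$(i) needs an argument. Choose $h\in H^1(L;\ZZ)$ and $\gamma$ with $h(\gamma)=1$, and apply Theorem \ref{thm:main} with $\mu=(2-k)h$ and $\sigma=h$.
\end{proof}

The summand cannot be omitted: a torus satisfies (ii), but not (i), by \cite{BM}.

\subsubsection{Implications for the fundamental group and the Maslov class}

\begin{thm}\label{thm:groups}
Let $n\ge5$, let $G$ be a finitely presented group, and let $\mu\colon G\to\ZZ$ and $\sigma\colon G\to\RR$ be homomorphisms.
\begin{enumerate}
\item Suppose that some $\gamma\in G$ has $\sigma(\gamma)>0$ and $4-n\le\mu(\gamma)\le0$. Then there is a closed Lagrangian submanifold of $\CC^n$ of infinite width with fundamental group $G$, Maslov class $\mu$ and action class $\sigma$.
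\item If such a submanifold exists and is orientable, then some $\gamma\in G$ has $\sigma(\gamma)>0$ and $3-n\le\mu(\gamma)\le0$.
\end{enumerate}
\end{thm}

Part (2) follows quickly from known results. Orientability means that $\mu$ takes even values, so for even $n$ the two parts determine exactly which triples $(G,\mu,\sigma)$ come from orientable Lagrangian submanifolds of infinite width. Taking $\mu=0$ and using Gromov's theorem gives the following.

\begin{cor}\label{cor:groups}
Let $n\ge5$. A group $G$ is the fundamental group of a closed Lagrangian submanifold of $\CC^n$ if and only if it is finitely presented and $b_1(G)>0$. The submanifold can be taken orientable, with vanishing Maslov class and infinite width.
\end{cor}

As far as we know, this is new even without its last sentence. With that sentence the bound on $n$ is optimal. Indeed, an orientable Lagrangian submanifold of $\CC^4$ has $\chi=0$, whereas a closed orientable four-manifold with fundamental group $\ZZ^5$ has $\chi\ge 2-10+10$.

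The method does not require a connected sum decomposition; see Theorem \ref{thm:general}. For example, it gives a converse to \cite[Theorem K]{FOOO} for products.

\begin{thm}\label{thm:product}
Let $M$ be a closed simply connected spin manifold of dimension $n-1\ge4$. Then $S^1\times M$ has a Lagrangian embedding in $\CC^n$ with vanishing Maslov class if and only if $TM\otimes\CC$ is trivial and $b_2(M)>0$. The embedding can be taken to have infinite width.
\end{thm}

\begin{rmk}
We do not classify all manifolds admitting embeddings of infinite width, and we say nothing new for $n\le3$. For $n\ge5$ two families of triples $(G,\mu,\sigma)$ remain undecided. In both, $\sigma=c\mu$. Either $c<0$ and $\mu(G)=(n-3)\ZZ$, or $c>0$ and $\mu(G)=\ZZ$.
\end{rmk}

\subsection{Exact Lagrangian caps and the construction}\label{sec:tools}
For a self-transverse immersion $f$ of a connected $n$-manifold in an oriented $2n$-manifold, let $I(f)$ be Whitney's count of its double points. It lies in $\ZZ$ if $n$ is even and the source is orientable, and in $\ZZ_2$ otherwise. Our main tool is the following theorem of Eliashberg and Murphy.

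\begin{thm}[{\cite[Theorem 2.3]{EM}}]\label{thm:EM}
Let $n\ge4$, and let $f$ be a proper, exact, self-transverse Lagrangian immersion of a connected $n$-manifold in a simply connected Liouville manifold with a negative end. Suppose that $f$ has finitely many double points, that $I(f)=0$, and that in the negative end $f$ is a cylinder over a connected loose Legendrian submanifold. Then a compactly supported Hamiltonian regular homotopy takes $f$ to an exact Lagrangian embedding.
\end{thm}

We recognise looseness as follows. Let $\mathfrak z$ be a stabilised Legendrian arc (a zig-zag) in a contact three-ball $O$, and let $B$ be an open ball of positive dimension. A connected Legendrian $\Lambda\subset Y$ is loose if $(Y,\Lambda)$ has an open subset contactomorphic to
\begin{equation}\label{eq:chart}
(O\times T^*B,\ \mathfrak z\times B).
\end{equation}
This is because, after a linear rescaling, $T^*B$ contains arbitrarily large boxes around a part of the zero section, so that \eqref{eq:chart} contains a loose chart in the sense of Murphy \cite{Mur}.

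We also use the Gromov--Lees h-principle for exact Lagrangian immersions in its relative form \cite{Gr2,EMi}, and the fact that a Legendrian isotopy gives an embedded Lagrangian cylinder in the symplectisation \cite[Lemma 3.1]{EEMS}.

In \cite{EEMS,DR1} an exact cap is glued to a non-exact filling, so the action class is supported in the filling. We proceed differently. We first construct a closed \emph{exact} Lagrangian with conical singularities along an isotropic submanifold $N$. It is the image of $L$ under a map that collapses the circles of a submanifold $S^1\times N\subset L$. We then smooth the singularities, while moving the rest of the Lagrangian by a small closed one-form (Section \ref{sec:smoothing}). To obtain the singular Lagrangian we show that a single subcritical Lagrangian $k$-handle makes the link of the singular set loose (Section \ref{sec:loose}). The summand $S^k\times S^{n-k}$ supplies this handle, and Theorem \ref{thm:EM} supplies the rest of $L$ (Section \ref{sec:proofs}).

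Several ingredients have earlier sources. The local model is one of the Lagrangians obtained from real quadrics, as in \cite{Mir}; for $k=2$ it is the Harvey--Lawson cone with one of its smoothings \cite{HL}. The case $k=2$ of Lemma \ref{lem:handle} is due to Dimitroglou Rizell \cite{DR1} and to Dimitroglou Rizell and Golovko \cite{DRG}. Smoothing such cones with the help of closed one-forms is a known procedure; see for instance \cite{Han}. Our argument for infinite width adapts the rescaling argument of \cite{DR1}.

\section{Smoothing conical singularities}\label{sec:smoothing}

\subsection{The local model}
Fix $k\ge2$. For $\epsilon\ge0$ put
\begin{equation}\label{eq:model}
j_\epsilon(\theta,x)=\Big(e^{i\theta}\sqrt{\epsilon+|x|^2/2},\ e^{-i\theta/2}x\Big)\in\CC\times\CC^k,
\end{equation}
where $(\theta,x)\in\RR\times\RR^k$ and we identify $(\theta+2\pi,x)$ with $(\theta,-x)$. A computation gives
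\begin{equation}\label{eq:action}
j_\epsilon^*\lambda_0=\tfrac{\epsilon}{2}\,d\theta .
\end{equation}
For $\epsilon>0$ the map $j_\epsilon$ is a Lagrangian embedding. Along the circle $\{x=0\}$ the squared determinant of its tangent frame is a constant multiple of $e^{i(2-k)\theta}$, so this circle has Maslov index $2-k$. The map $j_0$ collapses the circle to the origin and embeds its complement as the cone over a connected Legendrian submanifold $\Lambda_k\subset S^{2k+1}$.

We need this model in families. Let $N$ be a closed connected manifold of dimension $d\ge1$, and put $n=1+k+d$. Let $E\to N$ be a Euclidean vector bundle of rank $k$ with frame bundle $P$. Define $(Z,\lambda_Z)$ to be the reduction of $T^*P\times\CC^{1+k}$ by $O(k)$ at the zero level, where $O(k)$ acts on the factor $\CC^k$. It is a vector bundle over $N$, and
\begin{equation}\label{eq:TZ}
TZ|_N\simeq (TN\otimes\CC)\oplus\CC\oplus(E\otimes\CC).
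\end{equation}
Over a chart $\RR^d\subset N$ on which $E$ is trivialised, $(Z,\lambda_Z)$ is just
\[(T^*\RR^d\times\CC^{1+k},\ \xi\cdot db+\lambda_0).\]
The Liouville flow identifies $Z\setminus N$ with the symplectisation of a closed contact manifold.

Let
\[\TT:=(\RR\times E)/\big((\theta+2\pi,x)\sim(\theta,-x)\big).\]
This is a vector bundle of rank $k$ over $X:=S^1\times N$. The maps \eqref{eq:model} are $O(k)$-equivariant and take values in the zero level of the moment map. Together with the zero section of $T^*P$ they therefore induce maps $j_\epsilon\colon\TT\to Z$, and \eqref{eq:action} holds with $\lambda_Z$ in place of $\lambda_0$.

\begin{dfn}
Suppose that $\TT$ is embedded in $L$ as a tubular neighbourhood of $X$. An exact Lagrangian embedding $f\colon L\setminus X\to\CC^n$ is \emph{conical} if there is a symplectic embedding $\iota$ of a neighbourhood of $N\subset Z$ in $\CC^n$ such that $\iota^*\lambda_0-\lambda_Z$ is exact, $f=\iota\circ j_0$ near $X$, and $f$ misses $\iota(N)$.
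\end{dfn}

\subsection{The width of the smoothing}

\begin{prp}\label{prop:width}
Let $f\colon L\setminus X\to\CC^n$ be a conical exact Lagrangian embedding. Suppose that $\sigma\in H^1(L;\RR)$ is positive on $S^1\times\{pt\}$ and vanishes on $\{pt\}\times N$. Then $L$ has a Lagrangian embedding of infinite width with action class $\sigma$, whose Maslov class restricts to that of $f$.
\end{prp}

\begin{proof}
Since we may rescale $\CC^n$ at the end, assume that $\sigma$ takes the value $\pi$ on the circle. Choose $\delta>0$ so that $f=\iota\circ j_0$ on $\{0<|x|\le4\delta\}$. Represent $\sigma$ by a closed form $\eta$ which equals $d\theta/2$ on $\{|x|\le4\delta\}$ and vanishes on a ball $U\subset L$ disjoint from this set.

Fix a Weinstein neighbourhood of the image under $f$ of $L\setminus\{|x|\le\delta/2\}$. As $f$ is exact, $\lambda_0$ differs there from the tautological form by an exact form. Over the connected shell $A=\{\delta\le|x|\le3\delta\}$, and for small $\epsilon\ge0$, the image of $\iota\circ j_\epsilon$ is the graph of a closed one-form $\eta_\epsilon$. This form depends smoothly on $\epsilon$, and $\eta_0=0$. By \eqref{eq:action} it is cohomologous to $\epsilon\eta|_A$. Hence
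\[\eta_\epsilon=\epsilon\eta+dg_\epsilon,\]
where $g_\epsilon$ is smooth in $\epsilon$ and $g_0=0$.

Let $\rho\colon A\to[0,1]$ equal $1$ for $|x|\le2\delta$ and $0$ near $|x|=3\delta$. Glue the image of $\iota\circ j_\epsilon$ on the inner side of $A$ to the graph of $\epsilon\eta+d(\rho g_\epsilon)$ over $L\setminus\{|x|<\delta\}$. For small $\epsilon>0$ this gives a smooth family of Lagrangian immersions $f_\epsilon\colon L\to\CC^n$.

These immersions are injective on a fixed neighbourhood of $X$. As $\epsilon\to0$ they converge to $f$ smoothly on compact subsets of $L\setminus X$, and uniformly to the continuous extension of $f$ to $L$. That extension identifies only points of $X$. So $f_\epsilon$ is an embedding for small $\epsilon$.

Every loop in $L$ can be pushed out of $\{|x|\le4\delta\}$, because $k\ge2$. It follows that $f_\epsilon$ has action class $\epsilon\sigma$ and the stated Maslov class. Moreover $f_\epsilon=f$ on $U$. A sufficiently small Darboux ball centred on $f(U)$, of radius $r$ independent of $\epsilon$, therefore meets $f_\epsilon(L)$ exactly in its real part.

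The embeddings $\epsilon^{-1/2}f_\epsilon$ all have action class $\sigma$. They thus form an exact Lagrangian isotopy, so their images are Hamiltonian isotopic and have the same width. This width is at least $\pi r^2/\epsilon$ for every small $\epsilon>0$, and hence is infinite.
\end{proof}

\section{A cobordism from the link of the singular set to a loose Legendrian}\label{sec:loose}

\subsection{The case of an isolated singularity}
Identify $(\CC^{1+k}\setminus\{0\},\lambda_0)$ with the symplectisation $(\RR\times S^{2k+1},e^s\alpha)$.

\begin{lma}\label{lem:handle}
There is an embedded exact Lagrangian cobordism $V\subset\RR\times S^{2k+1}$ with the following properties.
\begin{itemize}
\item Its negative end is $\Lambda_k$. Its positive end $\Lambda_+$ is connected and has a chart \eqref{eq:chart}.
\item It is the trace of one $k$-handle, attached along a linearly parametrised sphere $\{\theta=\mathrm{const}\}\subset\Lambda_k$.
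\end{itemize}
\end{lma}

\begin{proof}
\emph{Reduction to curves.} Let $Q=\CC\times\RR/\pi\ZZ$, with coordinates $(v=q+ip,\varphi)$ and contact form
\[\alpha_Q=\tfrac12(q\,dp-p\,dq+d\varphi)=dz-p\,dq,\qquad z:=\tfrac12(\varphi+qp)\in\RR/\tfrac\pi2\ZZ.\]
The map
\[(s,v,\varphi,u)\mapsto e^{s/2}(v,e^{i\varphi}u),\qquad u\in S^{k-1},\quad(\varphi+\pi,u)\sim(\varphi,-u),\]
embeds a sphere bundle over $\RR\times Q$ in $\CC^{1+k}$, and it pulls $\lambda_0$ back to $e^s\alpha_Q$. Taking preimages in this bundle therefore turns Legendrian curves in $Q$ into Legendrian submanifolds of $S^{2k+1}$, and Lagrangian surfaces in $\RR\times Q$ into Lagrangian submanifolds. We call this operation \emph{spinning}.

The link $\Lambda_k$ is obtained by spinning the closed curve
\[\Gamma\colon\quad v=e^{i\theta}/\sqrt2,\qquad z=-\theta/4+(\sin2\theta)/8.\]
Along $\Gamma$ the coordinate $z$ is strictly decreasing, and it drops by one period $\pi/2$ in total. Spinning the line $\Delta=\{q=0,\ z=0\}$ gives the link of the plane $\Pi=i\RR\times\RR^k$ with two points removed. All our modifications of $\Delta$ have compact support, so these two points can always be put back.

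\emph{Step 1: a disc.} If a non-zero point of the cone over $\Lambda_k$ has real second component, then its first component is real and positive. Hence the closed cone meets $\Pi$ only at the origin and misses the translate $\Pi-(1,0)$. This translate is the graph over $\Pi$ of the differential of a linear function. Cut the function off between the radii $R$ and $2R$. Its differential stays bounded independently of $R$, while the distance from the cone to that part of $\Pi$ grows linearly in $R$. For large $R$ we obtain an $O(k)$-invariant Lagrangian plane which is disjoint from the cone and equals $\Pi$ at infinity. Together with the cone, it forms a cobordism from $\Lambda_k$ to the spinning of $\Gamma\sqcup\Delta$.

\emph{Step 2: an isotopy.} Translate $\Gamma$ by one unit in the positive $q$-direction. The only point of $\Gamma$ with $z=0$ has $q>0$, so $\Gamma$ never meets $\Delta$. The projections of the two curves to the $v$-plane are now disjoint. Next translate $\Gamma$ in the $z$-direction until its leftmost point $\theta=\pi$ has $z=0$. Finally, bend $\Delta$ into the curve
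\[q=-h'(p),\qquad z=h(p)-ph'(p),\]
where $h$ is small, has compact support, and is a positive multiple of $p^3$ near $0$. The fronts in the $(q,z)$-plane now have two cusps facing each other across the Legendrian segment
\[\{p=z=0,\ 0\le q\le1-1/\sqrt2\}.\]
Spin this isotopy and realise it by a Lagrangian cylinder.

\emph{Step 3: a band.} Perform the cusp connected sum along the segment, and call the resulting curve $K$. This operation takes place in an arbitrarily small neighbourhood of the segment. It replaces the two cusps by two strands $z=z_-(q)$ and $z=z_+(q)$, where $z_+-z_-$ has just one critical point, a non-degenerate minimum of small value $\delta>0$. It comes with an embedded Lagrangian cobordism from $\Gamma\sqcup\Delta$ to $K$, which is the trace of attaching a band \cite{DR2}. Spin this cobordism.

Let $V$ be the concatenation of the three cobordisms. The disc $D^1\times D^k$ from Step 1 and the spun band $D^1\times S^{k-1}\times[0,1]$ together form one $k$-handle, attached linearly along $\{\theta=\pi\}$. Since $k\ge2$, the restriction $H^1(V;\RR)\to H^1(\Lambda_k;\RR)$ is injective. Hence $V$ is exact. Its positive end $\Lambda_+$ is the sphere obtained by spinning $K$.

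\emph{Step 4: the chart.} The projection of $K$ to the $v$-plane agrees with the imaginary axis outside a compact set and has exactly one double point. The loop at this double point starts on the lower strand, runs once around $\Gamma$ with $\theta$ increasing, and returns on the upper strand. Along it $z$ changes by $-\pi/2+\delta$. The loop therefore encloses the area $\pi/2-\delta$.

A plane curve with one double point has an embedded Legendrian lift to $Q$ whenever the area of its loop lies in $(0,\pi/2)$. Shrink the projection of $K$ by homotheties, which preserves this condition. Once it is small enough, the condition is also preserved by a correspondingly small planar isotopy to a line with one standard kink. During both deformations keep $\int p\,dq$ constant by adding a graphical bump far out on one end of the line. The lifts then form a compactly supported Legendrian isotopy from $K$ to a curve $K'$ having an arbitrarily small kink near the origin of $Q$. Such a kink is the Lagrangian projection of a stabilisation. So $K'$ contains a zig-zag $(O,\mathfrak z)$ inside $Q^+:=\{|\varphi|<\pi/2\}$.

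Now consider the points $(w,\zeta)\in\CC\times\CC^k$ with $\mathrm{Re}\,\zeta\ne0$, and write
\[\zeta=(a+ia')u+i\nu/a,\qquad a>0,\quad u\in S^{k-1},\quad\nu\in u^\perp\subset\RR^k.\]
In these coordinates $\lambda_0$ is the standard form in $(w,a+ia')$ minus $\nu\cdot du$. The corresponding open subset of $S^{2k+1}$ is thus contactomorphic to $Q^+\times T^*S^{k-1}$, and spinning becomes the product with the zero section. Hence the spinning of $K'$ has a chart \eqref{eq:chart}. By contact isotopy extension, so does $\Lambda_+$.
\end{proof}

\subsection{Attaching the handle over one point of $N$}
Let $W$ be the plumbing of the unit disc bundle of $\TT$ with $S^k\times D^{n-k}$. In other words, $W$ is obtained from the disc bundle by attaching a $k$-handle along the boundary of one fibre, with the framing given by the tangent space of $X$. It is a regular neighbourhood of $X\cup S$, where $S$ is a $k$-sphere with trivial normal bundle meeting $X$ transversely in one point. Both $X$ and $S$ have codimension at least two, so $\partial W$ is connected.

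\begin{prp}\label{prop:loose}
There are arbitrarily small compact neighbourhoods $Z_0\subset Z$ of $N$, with boundary transverse to the Liouville flow, and proper exact Lagrangian embeddings $J\colon W\setminus X\to Z_0\setminus N$ such that
\begin{itemize}
\item $J=j_0$ near $X$;
\item near $\partial W$, the embedding $J$ is a cylinder over a loose Legendrian submanifold $\Lambda\subset\partial Z_0$.
\end{itemize}
\end{prp}

\begin{proof}
Write $(s(v),y(v))\in\RR\times S^{2k+1}$ for the coordinates of $v\in V$. We may assume that $V$ is cylindrical outside $\{0<s<T\}$. Let $e^sg$ be the primitive of $e^s\alpha|_V$ that vanishes for $s\le0$. Then
\begin{equation}\label{eq:g}
y^*\alpha=dg+g\,ds,
\end{equation}
and for $s\ge T$ the function $g$ is a constant multiple of $e^{-s}$.

We work over a chart $\RR^d\subset N$ and choose two smooth functions.
\begin{itemize}
\item $\beta\colon\RR^d\to[0,T+3]$ is radial, equals $0$ for $|b|\le1$ and $T+3$ for $|b|\ge2$, and has no critical points in between.
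\item $\chi\colon\RR\to\RR$ satisfies $\chi(t)=t$ for $t\le T$, $\chi'(t)>0$ for $t<T+2$, and $\chi(t)=T+1$ for $t\ge T+2$.
\end{itemize}
The function $s+\beta$ on $\RR^d\times V$ has no critical values in $[T,T+3]$. Therefore
\[D:=\{(t,b,v)\in\RR\times\RR^d\times V;\ s(v)+\beta(b)=\chi(t)\}\]
is a smooth $n$-manifold. Let $R^a$ be the time-$a$ Reeb flow of $\alpha$, and define
\begin{gather*}
\Phi\colon D\to T^*\RR^d\times\RR\times S^{2k+1},\\
\Phi(t,b,v)=\Big(b,\ \xi=e^tg(v)\,d\beta(b),\ t,\ R^{(\chi'(t)-1)g(v)}(y(v))\Big).
\end{gather*}

\emph{$\Phi$ is exact Lagrangian.} On $D$ we have $ds=\chi'dt-d\beta$. By \eqref{eq:g},
\[\Phi^*\alpha=dg+g\,ds+d\big((\chi'-1)g\big)=d(\chi'g)+\chi'g\,dt-g\,d\beta .\]
Consequently $\Phi^*(\xi\cdot db+e^t\alpha)=d(e^t\chi'g)$.

\emph{$\Phi$ is an embedding.} It is proper, and its value determines $t$ and $b$, hence also $s(v)$. We claim that its value determines the number $(\chi'(t)-1)g(v)$ as well. If $d\beta(b)\ne0$, then $g(v)$ can be read off from $\xi$. If $|b|\ge2$, then $s(v)<0$ and $g(v)=0$. If $|b|\le1$, then either $t\le T$ and $\chi'(t)=1$, or $s(v)\ge T$ and $g(v)$ depends only on $s(v)$. This proves the claim. Undoing the Reeb flow recovers $y(v)$, and so $v$.

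The same reasoning applies to tangent vectors. A vector in $\ker d\Phi$ is annihilated by $dt$, $db$ and $ds$. By the three cases above it is annihilated by $(\chi'-1)dg$. It is then annihilated by $dy$, and so vanishes.

\emph{The ends.} If $t\le0$ or $|b|\ge2$, then $s(v)\le0$ and $g(v)=0$. There the image of $\Phi$ is the product of the zero section with the cone over $\Lambda_k$. We can thus extend it over the rest of $N$ by the image of $j_0$, extending the primitive by zero.

For $t\ge T+2$ we have $\chi'=0$, and the image is invariant under the forward Liouville flow $(\xi,t)\mapsto(e^a\xi,t+a)$. So it is a cylinder over a Legendrian submanifold $\Lambda$. Let $B=\{|b|<1\}$. Inside the open subset $S^{2k+1}\times T^*B$ of the contact boundary of $Z$, the submanifold $\Lambda$ is the product of a Reeb translate of $\Lambda_+$ with the zero section. Changing the contact form on the first factor only rescales the cotangent fibres. Hence the chart \eqref{eq:chart} for $\Lambda_+$ gives one for $\Lambda$.

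\emph{The topology.} The function $t$ has no critical points on $D\cap\{t\ge T+1\}$. Forgetting $t$ identifies $D\cap\{t\le T+1\}$ with $\{s+\beta\le c\}$, where $c=\chi(T+1)\in(T,T+1)$.

Deform $s$ inside $\{0<s<T\}$, keeping its values there in $(0,T)$, to a Morse function whose only critical point is that of the handle in Lemma \ref{lem:handle}. Deform $\beta$ linearly to a radial function with the same values for $|b|\ge2$, whose only critical point in $\{|b|<2\}$ is a non-degenerate minimum at the origin, of value $0$. The value $c$ stays regular during these deformations, so the sublevel set does not change its diffeomorphism type. At the end, the sum has just one critical point below $c$. It has index $k$, and its handle is attached along the fibre sphere over $(\theta,b)=(\pi,0)$ with framing $(\partial_\theta,\partial_b)$. Thus the part $\{t\le T+1\}$ of our Lagrangian is $W\setminus X$.

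In particular $\Lambda\simeq\partial W$ is connected, and therefore loose. Take $Z_0$ large enough to contain the non-cylindrical part. Then shrink everything by the negative Liouville flow, which preserves the image of $j_0$.
\end{proof}

\section{Construction of the Lagrangian embeddings}\label{sec:proofs}

\subsection{Formal data}
A \emph{formal Lagrangian immersion} of $L$ is a fibrewise injective linear map $\tau\colon TL\to\CC^n$ with Lagrangian images. Up to homotopy it is the same as a trivialisation of $TL\otimes\CC$, and any two differ by a map $g\colon L\to U(n)$. It has a Maslov class, and
\[\mu(g\tau)=\mu(\tau)+2[\det g].\]
By the Smale--Hirsch theorem, $\tau$ determines a regular homotopy class of smooth immersions. We write $I(\tau)$ for its count of double points. This depends only on the homotopy class of $\tau$ as a real monomorphism. If $n$ is even and $L$ is orientable, then $I(\tau)=\pm\chi(L)/2$, where from now on $\chi$ is the Euler characteristic. For $n\ge3$, a totally real embedding of $L$ exists exactly when some $\tau$ has $I(\tau)=0$; see \cite{Gr2,Aud}.

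\begin{lma}\label{lem:index}
Let $g\colon L\to U(n)$ be the identity outside an embedded $D^m\times H$, where $H$ is a closed $(n-m)$-manifold and $1\le m\le n-1$. Then $I(g\tau)=I(\tau)$ in each of the following cases.
\begin{enumerate}[(a)]
\item $H$ is a sphere and $g$ depends only on the coordinate in $D^m$.
\item Over $D^m\times H$ there is a real monomorphism $TL\to\CC^n$ whose image is fixed pointwise by $g$.
\end{enumerate}
\end{lma}
\begin{proof}
The Stiefel manifold $V_{2n,n}$ is $(n-1)$-connected, so any two real monomorphisms over $D^m\times H$ are homotopic. We may thus replace $\tau$ there by any real monomorphism $\tau'$. In case (b) we can arrange that $g\tau'=\tau'$. In case (a) the bundle $TL$ is trivial over $D^m\times H$, and we take $\tau'$ constant. Then $g\tau'$ is homotopic to $\tau'$ relative to the boundary, since $\pi_m(V_{2n,n})=0$.
\end{proof}

Next we extend the formal data of $J$ over $X$. Choose a small function $e(|x|)\ge0$ which is positive on $X$ and supported close to $X$. Near $X$ put
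\[J^\sharp(y)=j_{e(y)}(y),\qquad\Theta_y=(d_yj_\epsilon)|_{\epsilon=e(y)},\]
and elsewhere put $J^\sharp=J$ and $\Theta=dJ$. Then $J^\sharp\colon W\to Z_0$ is a smooth embedding, and $\Theta\colon TW\to TZ$ is a Lagrangian monomorphism covering it. The maps $dJ^\sharp$ and $\Theta$ differ only in the radial component of the first coordinate of \eqref{eq:model}. Their remaining components are already jointly injective, so the linear homotopy between them consists of monomorphisms. Along $X$, in the splitting \eqref{eq:TZ}, we have up to homotopy
\begin{equation}\label{eq:Theta}
\Theta(\nu,a\partial_\theta,x)=(\nu,\ iae^{i\theta},\ e^{-i\theta/2}x),\qquad\nu\in TN,\ x\in E.
\end{equation}

\begin{dfn}
Suppose that $W\subset L$. A formal Lagrangian immersion $\tau$ of $L$ is \emph{adapted} to $W$ if $\tau|_W$ is homotopic to $\kappa\circ\Theta$ for some symplectic trivialisation $\kappa\colon TZ\to\CC^n$.
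\end{dfn}

Since $Z$ retracts to $N$, it is enough to specify $\kappa$ along $N$.

\subsection{The general existence theorem}

\begin{thm}\label{thm:general}
Let $k\ge2$ and $d\ge1$. Suppose that $L$ contains $X=S^1\times N$ with normal bundle $\TT$, together with an embedded $k$-sphere $S$ which has trivial normal bundle and meets $X$ transversely in one point. Let $\tau$ be a formal Lagrangian immersion with $I(\tau)=0$ which is adapted to the neighbourhood $W$ of $X\cup S$. Let $\sigma\in H^1(L;\RR)$ be positive on $S^1\times\{pt\}$ and vanish on $\{pt\}\times N$. Then $L$ has a Lagrangian embedding in $\CC^n$ with Maslov class $\mu(\tau)$, action class $\sigma$ and infinite width.
\end{thm}

\begin{proof}
We first embed a neighbourhood of $N\subset Z$. The real part $N'=P\times_{O(k)}\RR^{1+k}$ is a Lagrangian submanifold of $Z$ which contains $N$ and on which $\lambda_Z$ vanishes. The Gromov--Lees theorem gives an exact self-transverse Lagrangian immersion $N'\to\CC^n$ whose differential is homotopic to $\kappa|_{TN'}$. After a small reparametrisation, $N$ avoids the double points. Weinstein's neighbourhood theorem then gives a symplectic embedding $\iota$ of a neighbourhood of $N\subset Z$ such that $\iota^*\lambda_0-\lambda_Z$ is exact and $d\iota$ is homotopic to $\kappa$.

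Take $Z_0$ from Proposition \ref{prop:loose} inside this neighbourhood and identify it with its image. Adding an exact form to $\lambda_0$, we obtain a Liouville form on $\CC^n$ which equals $\lambda_Z$ near $Z_0$. This makes $\CC^n\setminus N$ a Liouville manifold with negative end $Z_0\setminus N$. The codimension of $N$ is $n+k+1$, so $\CC^n\setminus N$ and $\CC^n\setminus Z_0$ are $n$-connected.

Let $C=L\setminus\operatorname{int}W$. As $X$ and $S$ have codimension at least two, $C$ is connected and $\pi_1(C)\to\pi_1(L)$ is onto. In particular, $C$ is orientable exactly when $L$ is.

Extend $J$ cylindrically over a collar of $\partial C$ in $C$. By adaptedness we may assume that $\tau=\Theta$ on $W$ and $\tau=dJ$ on the collar. By the connectivity just noted, the map on the collar extends to $C$, with the interior of $C$ mapped to $\CC^n\setminus Z_0$. The relative Gromov--Lees theorem now gives an exact self-transverse Lagrangian immersion
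\[f_C\colon C\to\CC^n\setminus\operatorname{int}Z_0\]
which is a cylinder over $\Lambda$ near $\partial C$, maps the interior of $C$ to $\CC^n\setminus Z_0$, and has differential homotopic to $\tau|_C$ relative to the boundary.

The smooth immersion $J^\sharp\cup f_C$ of $L$ has differential homotopic to $\tau$, and its double points are those of $f_C$. Hence $I(f_C)=I(\tau)=0$.

Complete $f_C$ by the negative half-cylinder over $\Lambda$ and apply Theorem \ref{thm:EM} in $\CC^n\setminus N$. We obtain an embedded exact Lagrangian cap with Maslov class $\mu(\tau)|_C$. If $Z_0$ is shrunk far enough by the Liouville flow, it meets this cap only in the cylinder over $\Lambda$. Replace that part of the cap by the correspondingly shrunk copy of $J(W\setminus X)$. The two pieces are exact and meet along the connected manifold $\Lambda$, so their union is exact. It is a conical exact Lagrangian embedding of $L\setminus X$.

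Proposition \ref{prop:width} now gives the required embedding. Its Maslov class is $\mu(\tau)$, since $H^1(L;\ZZ)\to H^1(C;\ZZ)$ is injective.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put $d=n-k-1$ and $N=S^d$, and let $E$ be trivial.

\emph{The submanifolds $X$ and $S$.} Represent $\gamma$ by an embedded loop in $M$. Its normal bundle is orientable exactly when $\mu(\gamma)=2-k$ is even. A tubular neighbourhood of the loop is therefore the mapping torus of $\id\oplus A$ acting on $\RR^{d+1}\oplus\RR^{k-1}$, where $A\in O(k-1)$ and $\det A=(-1)^k$. The unit sphere of $\RR^{d+1}$ sweeps out a submanifold $X_0=S^1\times S^d$. Its normal bundle is the mapping torus of $1\oplus A$ on $S^d\times\RR^k$. This is isomorphic to $\TT$, because $1\oplus A$ and $-\id$ lie in the same component of $O(k)$.

Form the connected sum of pairs
\[(L,X)=(M,X_0)\,\#\,(S^k\times S^{n-k},\{x_0\}\times S^{n-k}),\]
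using a small ball in $M$ that misses $S^1\vee S^d\subset X_0$, and a small ball around a point $(x_0,y_1)$. Then $X$ is diffeomorphic to $X_0$ and has the same normal bundle. For $y_0$ away from $y_1$, the sphere $S=S^k\times\{y_0\}$ has trivial normal bundle and meets $X$ transversely in one point. The circle factor of $X$ represents $\gamma$, and $\{pt\}\times N$ is null-homotopic in $L$. So $\sigma$ is as required in Theorem \ref{thm:general}.

\emph{The Maslov class.} Start with any $\tau$ having $I(\tau)=0$. Both $\mu$ and $\mu(\tau)$ lift $w_1(L)$, so $\mu-\mu(\tau)=2h$ for an integral class $h$. Represent $h$ by a map $g\colon L\to U(1)$ supported in a neighbourhood $D^1\times H$ of a closed hypersurface, and let $g$ act on the first coordinate of $\CC^n$. By Whitney's theorem, $H$ immerses in $\RR^{2n-3}$. Hence there is a monomorphism $TL|_H\to\{0\}\times\CC^{n-1}$, and Lemma \ref{lem:index}(b) applies. Replacing $\tau$ by $g\tau$, we get $\mu(\tau)=\mu$ and still $I(\tau)=0$.

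\emph{Adaptedness.} Choose $\kappa$ so that $\kappa\Theta=\tau$ along $\{0\}\times N$. Up to homotopy, $\kappa\Theta=g\tau$ for some $g\colon W\to U(n)$. This map is trivial on $\{0\}\times N$. It is null-homotopic on the circle, where both Maslov indices equal $2-k$. So it is null-homotopic on the part of $X$ lying in $M$, which retracts to $S^1\vee S^d$.

Let $c\colon L\to S^k\times S^{n-k}$ collapse the summand $M$. By the previous paragraph, $g|_{X\cup S}$ factors up to homotopy through $c\colon X\cup S\to S^k\vee S^{n-k}$. Hence $g$ is homotopic to $(g_1g_2)\circ c|_W$, where the maps $g_1$ and $g_2$ to $U(n)$ are pulled back from $S^k$ and $S^{n-k}$, respectively. We may take $g_1$ supported in a small disc away from $x_0$, and $g_2$ supported in a small disc away from $y_1$. Two applications of Lemma \ref{lem:index}(a) show that
\[\tau':=((g_1g_2)\circ c)\,\tau\]
has $I(\tau')=0$. It is adapted to $W$ by construction. Its Maslov class is $\mu$, since both spheres are simply connected. Theorem \ref{thm:general} completes the proof. \qed

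\subsection{Proof of Theorem \ref{thm:groups}}
(1) Take a finite presentation complex of $G$. Let $\ell$ be the real line bundle on it obtained by pulling back the M\"obius bundle along a map to $S^1$ representing $\mu$. Thicken the complex to an $(n+1)$-dimensional handlebody with handles of index at most two. The orientability of the one-handles and the framings of the two-handles can be chosen so that its tangent bundle is $\ell\oplus\RR^n$. Its boundary $M$ has fundamental group $G$, and $\mu$ lifts $w_1(M)$. The bundle $TM\otimes\CC$ is stably trivial, hence trivial, so $M$ has a Lagrangian immersion in $\CC^n$.

Every product $S^p\times S^{n-p}$ with $0<p<n$ has a Lagrangian immersion with two double points. To see this, take the Whitney sphere times the zero section in $\CC^p\times T^*S^{n-p}\subset\CC^n$, and perturb one sheet by a Morse function on $S^{n-p}$ with two critical points. Place this immersion so that it meets a given closed Lagrangian immersion transversely in a non-empty set. The number of intersection points is even. A Lagrange surgery \cite{Pol} at one of them gives a Lagrangian immersion of the connected sum, and changes the parity of the number of double points.

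Put $k=2-\mu(\gamma)$, so that $2\le k\le n-2$, and add the summand $S^k\times S^{n-k}$ to $M$. If $I$ takes values in $\ZZ_2$, add $S^2\times S^{n-2}$ if necessary to get $I=0$. Otherwise $n\ge6$ is even and $I=\pm\chi/2$. Summands $S^2\times S^{n-2}$ and $S^3\times S^{n-3}$ change $\chi$ by $+2$ and $-2$, respectively, so we can again reach $I=0$. None of these summands changes the fundamental group. Theorem \ref{thm:main} now applies.

(2) If $\sigma$ is not a real multiple of $\mu$, it is positive on some element of $\ker\mu$, and we are done. Otherwise $\sigma=c\mu\ne0$ by Gromov's theorem.

If $c>0$, then $L$ is monotone, with minimal Maslov number at least two by orientability. As $L$ is displaceable, its width is finite by \cite{BiC}, a contradiction.

So $c<0$. For a generic compatible almost complex structure, standard at infinity, $L$ bounds a non-constant pseudo-holomorphic disc \cite{Gr1}, and hence a somewhere injective one \cite{Laz}. Its boundary $\gamma$ has $\sigma(\gamma)>0$, and so $\mu(\gamma)<0$. The disc lies in a moduli space of dimension $n-3+\mu(\gamma)$, which must be non-negative. \qed

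\subsection{Proof of Theorem \ref{thm:product}}
Put $L=S^1\times M$. If the embedding exists, then $TM\otimes\CC$ is stably trivial, hence trivial. Moreover $H^2(M;\QQ)=H^2(L;\QQ)\ne0$ by \cite[Theorem K]{FOOO}. For the converse we apply Theorem \ref{thm:general} with $k=2$ and $\sigma=[d\theta]$.

\emph{The submanifolds $X$ and $S$.} By the Hurewicz theorem there are a complex line bundle $\mathcal E\to M$ and a generically immersed two-sphere in $M$ on which $\mathcal E$ has degree one. Choose a transverse section of $\mathcal E$ that vanishes on this sphere exactly once, transversely and not at a double point. Let $N$ be the component of its zero set through that point. The normal bundle of $N$ is $E=\mathcal E|_N$.

Put $X=S^1\times N$, and let $r_\theta$ denote rotation of $E$ by the angle $\theta$. The map $(\theta,x)\mapsto(\theta,r_{\theta/2}x)$ identifies the normal bundle of $X$ with $\TT$. Separating any double points in the $S^1$-direction, we lift the sphere to an embedded sphere $S\subset L$ meeting $X$ transversely once. Its normal bundle has rank at least three and $w_2=0$, so it is trivial.

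\emph{Adaptedness.} Let $\phi\colon M\to\CC^{n-1}$ be a generic Lagrangian immersion, and give $M$ the induced metric. Let $\tau_1$ be the differential of $(\theta,y)\mapsto(e^{i\theta},\phi(y))$. Multiplying the first coordinate by a positive function on $M$ that separates the preimages of each double point gives an embedding. So $I(\tau_1)=0$.

Let $\kappa$ be given by $d\phi\otimes\CC$ on $(TN\oplus E)\otimes\CC$ and by the identity on $\CC$. On $E\otimes\CC=E\oplus\overline E$ the operator $e^{-i\theta/2}r_{\theta/2}$ equals $1\oplus e^{-i\theta}$. For dimension reasons, the line subbundle $\kappa(\overline E)\subset N\times\CC^n$ extends to a subbundle $\ell\subset M\times\CC^n$ isomorphic to $\overline{\mathcal E}$. Let $g\colon L\to U(n)$ act by $e^{-i\theta}$ on $\ell$ and trivially on $\ell^\perp$, and put $\tau=g\tau_1$. Then $\mu(\tau)=0$. By \eqref{eq:Theta} we have $\tau=\kappa\Theta$ along $X$. Since $W\simeq X\vee S^2$ and $\pi_2(U(n))=0$, it follows that $\tau$ is adapted.

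\emph{The double points.} If $n$ is even, then $I(\tau)=\pm\chi(L)/2=0$. Suppose that $n=2m+1$, so that $m\ge2$. By Lemma \ref{lem:index}(b) it suffices to find a real monomorphism $\RR\oplus TM\to\ell^\perp$. The Stiefel manifold $V_{2n-2,n}$ is $(n-3)$-connected, and its next homotopy group is $\ZZ_2$. The only obstruction is therefore
\[w_{2m}(\ell^\perp-TM)[M]=\big\langle(1+u)^{-1}w(M)^{-1},[M]\big\rangle,\]
where $u$ is the reduction of $c_1(\ell)$ modulo two. By Wu's formula this equals $\langle Sq^{-1}((1+u)^{-1}),[M]\rangle$. Since $Sq(u)=u+u^2$, the class being evaluated is a polynomial in $u$. The obstruction is thus a multiple of $u^m[M]$.

Finally, $M$ is spin and its rational Pontryagin classes vanish. By the integrality theorem of Atiyah and Hirzebruch \cite{AH}, the number
\[\big\langle\widehat A(M)e^{c_1(\ell)},[M]\big\rangle=c_1(\ell)^m[M]/m!\]
is an integer. As $m\ge2$, we get $u^m[M]=0$. Hence $I(\tau)=0$, and Theorem \ref{thm:general} applies. \qed

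\end{document}
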